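\documentclass[10pt,leqno]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{nota*}{Notation}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\QQ{\mathbb Q}
\def\A{\mathcal A}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\UU{\mathbb U}
\def\Hom{\operatorname{Hom}}
\def\Nat{\operatorname{Nat}}
\def\Spec{\operatorname{Spec}}
\def\id{\operatorname{id}}
\def\uCom{\operatorname{uCom}}

\title{Finitely generated unstable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
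\maketitle

\begin{abstract}
We describe, up to nilpotent elements, the unstable algebras which are finitely generated under products and Steenrod operations. Such an algebra is an integral domain exactly when it embeds in an algebra of quasi-symmetric functions, which at the prime $2$ is the cohomology of $\Omega\Sigma B(\Z/2)^r$. This carries the theorems of Adams--Wilkerson, Quillen and Rector over to infinite transcendence degree. We also show that the number of morphisms from such an algebra to the polynomial algebra on $n$ classes of degree one is, for large $n$, a finite rational combination of terms $p^{P(n)}$ with $P$ a polynomial. We give applications to $\pi$-finite spaces and to tensors over finite fields.
\end{abstract}

\tableofcontents

\section{Introduction}

In this article, we prove an embedding theorem and a counting theorem for finitely generated unstable algebras. We work over the field $\F$ of order $q=p^\alpha$ and its Steenrod algebra $\A(q)$ of reduced powers. For $q=2$, this is the usual mod~$2$ Steenrod algebra. We call an unstable algebra \emph{finitely generated} when finitely many elements generate it under linear combinations, products and Steenrod operations. For $q=2$, these are the quotients of the cohomology algebras of finite products of spaces $K(\Z/2,n)$. They need not be noetherian: already $H^*(K(\Z/2,2);\F_2)$ is a polynomial algebra on infinitely many generators \cite{Se53}.

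In finite transcendence degree, the theory is governed by the symmetric algebras $H(V)$ on finite dimensional vector spaces $V$ placed in degree one. Serre \cite{Se65} determined their invariant prime ideals. Adams and Wilkerson \cite{AW} proved that an unstable integral domain of finite transcendence degree embeds in some $H(V)$. Rector \cite{Re}, following Quillen's work on group cohomology \cite{Qu}, proved that a noetherian unstable algebra is $F$-isomorphic to a finite limit of algebras $H(V)$. One consequence is that, for a noetherian $K$, the number of morphisms $K\to H(\F^n)$ is a polynomial in~$q^n$.

Less is known in infinite transcendence degree. The free objects are understood: Ikonicoff \cite{Ik} computes them over any operad with a suitable central operation, and leaves open their relation to the functorial methods of Henn--Lannes--Schwartz \cite{HLS} and Kuhn \cite{K1,K3}. These methods replace an unstable algebra $K$ by the functor $V\mapsto\Hom(K,H(V))$. Powell \cite{Po} characterised finite generation up to nilpotents in terms of this functor. Estimates for the growth of such functors appear in \cite{LS,Gr,Po}.

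Our goal is to find what replaces the classical theorems for an arbitrary finitely generated unstable algebra. Let $Q_r$ be the algebra of quasi-symmetric functions in $r$ sequences of variables of degree one (Definition~\ref{def:Q}). For $q=2$, it is $H^*(\Omega\Sigma B(\Z/2)^r;\F_2)$. Our first result is:

\begin{theo*}[Theorem \ref{theo:embed}]
Let $K$ be a finitely generated unstable algebra.
\begin{enumerate}[1)]
\item There is a morphism from $K$ to a finite product of copies of some $Q_r$ whose kernel is the nilradical. In particular, $K$ is an integral domain if and only if it embeds in some $Q_r$.
\item $K$ is $F$-isomorphic to the equaliser of two morphisms between finite products of finitely generated unstable Hopf algebras, each of which is a polynomial algebra.
\end{enumerate}
\end{theo*}

Since $H(V)$ is a free unstable algebra, one might expect free unstable algebras to suffice as targets. They do not:

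\begin{prop*}[Proposition \ref{prop:notfree}]
The unstable subalgebra of $H^*(BO;\F_2)$ generated by $w_1,w_2,w_4$ embeds in no free unstable algebra.
\end{prop*}

Our second result is an exact formula for the number of morphisms to $H(\F^n)$.

\begin{theo*}[Theorem \ref{theo:hilbert}]
Let $K$ be an unstable algebra generated by finitely many elements of degree at most $d$. There are rational numbers $c_1,\dots,c_s$ and integer-valued polynomials $P_1,\dots,P_s$ of degree at most $d$ such that, for all large $n$,
\[
|\Hom(K,H(\F^n))|=c_1p^{P_1(n)}+\dots+c_sp^{P_s(n)}.
\]
\end{theo*}

We apply these results in Section~\ref{sec:app}. We describe all the invariant prime ideals of $H^*(K(\Z/2,n);\F_2)$. For a $\pi$-finite space $T$, we show that the number of homotopy classes of maps $B(\Z/p)^n\to T$ is given by a formula of the above kind, and that finitely many maps $\Omega\Sigma B(\Z/p)^r\to T$ detect $H^*(T;\F_p)$ up to nilpotents. The same kind of formula counts the $n\times\dots\times n$ tensors over $\F$ having any given property stable under restriction.

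The proofs build on work about tensors. Blatter, Draisma and Rupniewski \cite{BDR}, adapting a method of Draisma \cite{Dr} to finite fields, proved a descending chain condition for set-valued subfunctors of polynomial functors, and described their coarse structure. Proposition~\ref{prop:noeth} is their chain condition, and Lemma~\ref{lemm:elim} is a relative form of their main technical step. We include proofs of both. Our models for Theorem~\ref{theo:words}, for Proposition~\ref{prop:regular} and for the use of minimal covers are the unirationality theorem, the shift theorem and the typical morphisms of Bik, Draisma, Eggermont and Snowden \cite{BDES}, in characteristic zero. The literal analogue of their unirationality theorem fails over $\F_2$, by Proposition~\ref{prop:notfree}, and the usual dimension theory fails too, by Example~\ref{ex:boundary}. We parametrise by free monoids instead of vector spaces, using Ramsey's theorem, and we count by showing that the generic fibres of a minimal cover all have the same size.

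To our knowledge, both theorems above are new. They give no information on the nilradical itself, and we do not give bounds for $r$ or for the range of validity of the formula.

\begin{nota*}
\leavevmode
\begin{itemize}
\item $\V$ is the category of finite dimensional $\F$-vector spaces. All our functors are covariant functors on $\V$, and $\varphi_*$ is the map induced by a linear map $\varphi$.
\item $S^m$ is the $m$-th symmetric power over $\F$, and $H(V)=\bigoplus_m S^m(V)$.
\item Elements of $X(U)$ and $X(V)$ are regarded as elements of $X(U\oplus V)$ through the two inclusions.
\item We write $[n]=\{1,\dots,n\}$.
\end{itemize}
\end{nota*}

\part{Functors with values in finite sets}

This first part does not involve Steenrod operations. Its main results are Theorem~\ref{theo:words}, which parametrises certain set-valued functors, and Theorem~\ref{theo:count}, which counts their elements.

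\section{Recollections about polynomial functors}

In this section, we list the facts we need on polynomial functors, and we define the quantity on which our inductions run. Our reference is \cite{K1}.

\begin{defi}[Vector functors]
A \textbf{vector functor} is a functor $L$ from $\V$ to finite dimensional $\F_p$-vector spaces which is polynomial in the sense of Eilenberg and Mac Lane: it has degree at most $d$ for some $d$, that is, its cross effect $\mathrm{cr}_{d+1}L$ vanishes. It is \textbf{reduced} if $L(0)=0$. For $U\in\V$, we define a reduced vector functor $L_U$ by
\[
L_U(V)=\ker\big(L(U\oplus V)\to L(U)\big).
\]
\end{defi}

Let $L$ have degree at most $d$. We use the following standard facts.
\begin{enumerate}[(P1)]
\item $L(\F^n)=\bigoplus_{S\subseteq[n]}\mathrm{cr}_{|S|}L(\F,\dots,\F)$. Hence $\dim_{\F_p}L(\F^n)$ is an integer-valued polynomial in $n$ of degree at most $d$, and $L$ has finite length.
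\item For $x\in L(W)$, the map $\varphi\mapsto\varphi_*x$ is a polynomial map of degree at most $d$ between the $\F_p$-vector spaces $\Hom(W,V)$ and $L(V)$.
\item If $L$ is reduced, then $L_U=L\oplus C$, where $C=\mathrm{cr}_2L(U,-)$ has degree at most $d-1$.
\end{enumerate}

\begin{theo}[Kuhn's embedding theorem \cite{K1}]\label{theo:kuhn}
A polynomial functor $\V\to\V$ embeds in a finite direct sum of symmetric powers.
\end{theo}

\begin{defi}[Complexity]
The \textbf{complexity} of a reduced vector functor $L$ is the least pair $(d,\ell)\in\N^2$, in lexicographic order, such that $L$ has degree at most $d$ and has a vector subfunctor $N$ of length $\ell$ with $L/N$ of degree at most $d-1$. If $L\neq0$, then $N\neq0$, and we call any simple vector subfunctor $R$ of $N$ a \textbf{leading subfunctor} of $L$.
\end{defi}

\begin{lemm}\label{lemm:complexity}
If $R$ is a leading subfunctor of $L$, then $L/R$ and all the functors $L_U/R$ have smaller complexity than $L$.
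\end{lemm}
\begin{proof}
They contain $N/R$, which has length $\ell-1$. By (P3), the quotients are $L/N$ and $L/N\oplus C$, which have degree at most $d-1$.
\end{proof}

\section{Bounded functors}

In this section, we introduce the set-valued functors studied in this article. From now on, a \emph{subfunctor} is a subfunctor of sets, and a \emph{natural map} is not assumed to be additive. A \emph{point} of $X$ is an element of some $X(U)$.

\begin{defi}[Affine, bounded and irreducible functors]
A functor $X$ from $\V$ to finite sets is \textbf{affine} if it is isomorphic to a subfunctor of a vector functor. It is \textbf{bounded} if it receives a surjective natural map from an affine functor. In both cases, we say that $X$ has \textbf{degree at most $d$} if the vector functor can be chosen of degree at most $d$.

We call $X$ \textbf{irreducible} if it is not empty and is not the union of two proper subfunctors.
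\end{defi}

Up to duality on $\V$, affine functors are the finite presheaves of \cite{Po}. Finite products and subfunctors of bounded functors are bounded.

\begin{defi}[Shifts]
Let $x\in X(U)$. The \textbf{shift} of $X$ at $x$ is the functor
\[
X_x(V)=\{y\in X(U\oplus V):(\mathrm{pr}_U)_*y=x\}.
\]
The other projection defines a natural map $\rho\colon X_x\to X$. We also denote by $Z(x)\subseteq X$ the subfunctor of those points $y$ for which there is no linear map $\varphi$ with $\varphi_*y=x$. It does not contain $x$.
\end{defi}

A point $y\in X_x(U')$ is also a point of $X$, and $(X_x)_y=X_y$. Shifts of bounded functors are bounded. If $X\subseteq L$, then $y\mapsto y-x$ embeds $X_x$ in $L_U$. Taking $U=0$, we see that an affine functor is a finite disjoint union of subfunctors of reduced vector functors.

\begin{lemm}\label{lemm:irred}
If $X$ is irreducible, then $\rho\colon X_x\to X$ is surjective for every point $x$.
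\end{lemm}
\begin{proof}
If $\varphi_*y=x$, then $(\varphi,\id)_*y$ is a point of $X_x$ with image $y$. So $X=Z(x)\cup\rho(X_x)$, and $Z(x)$ is proper.
\end{proof}

\begin{lemm}\label{lemm:sep}
Let $X$ be bounded and $x\in X(U)$.
\begin{enumerate}[1)]
\item If a subfunctor $Z\subseteq X$ does not contain $x$, there is a natural map $f\colon X\to S^m$, for some $m$, which vanishes on $Z$ and not at $x$.
\item If $\dim W$ is large enough, then for every $y\in X(W)$ outside $Z(x)$ there is a \emph{surjective} linear map $\varphi\colon W\to U$ with $\varphi_*y=x$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $y\in X(W)$, let $\gamma_y$ be the characteristic function of $\{\varphi:\varphi_*y=x\}\subseteq\Hom(W,U)$. Write $X$ as a quotient of a subfunctor of a vector functor $L$, and lift $y$ to $\tilde y\in L(W)$. Then $\gamma_y(\varphi)$ is a function of $\varphi_*\tilde y$, which lies in the finite set $L(U)$. By (P2), $\gamma_y$ is a polynomial function over $\F_p$ whose degree is at most some $D$ independent of $W$ and $y$.

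1) Let $G(W)$ be the $\F$-span of the polynomial functions $\Hom(W,U)\to\F_p$ of degree at most $D$. This is a polynomial functor $\V\to\V$. The map $y\mapsto\gamma_y$ is a natural map $X\to G$. It vanishes on $Z$, and $\gamma_x(\id)=1$. We conclude by Theorem~\ref{theo:kuhn}.

2) A non-zero polynomial function of degree at most $D$ over $\F_p$ is non-zero on a proportion at least $p^{-D}$ of its domain. The proportion of non-surjective maps in $\Hom(W,U)$ is at most $q^{\dim U-\dim W}$, which is smaller when $\dim W$ is large.
\end{proof}

\section{Elimination}

In this section, we show that a subfunctor which is not stable under translation by a simple functor $R$ embeds, after a shift, in a quotient by $R$. Together with Lemma~\ref{lemm:complexity}, this drives all our inductions. When $B$ is a point, the next lemma is a form of the embedding theorem of \cite{BDR}.

Fix a bounded functor $B$, a reduced vector functor $L$ and a simple vector subfunctor $R\subseteq L$. Then $R$ acts on $B\times L$ by translation. For a subfunctor $Y\subseteq B\times L$, let $m(Y)\in\N\cup\{\infty\}$ be the least $m$ such that some natural map $B\times L\to S^m$ vanishes on $Y$ and not on $Y+R$. By Lemma~\ref{lemm:sep}, $m(Y)=\infty$ if and only if $Y$ is $R$-stable.

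\begin{lemm}\label{lemm:elim}
Suppose that $Y$ is not $R$-stable. There is a natural map $h\colon B\times L\to S^e$, with $e<m(Y)$, which does not vanish on $Y$ and has the following property. For every $y_0=(b_0,x_0)\in Y(U)$ with $h(y_0)\neq0$, the map
\[
Y_{y_0}\longrightarrow B_{b_0}\times L_U/R,\qquad (b,x)\longmapsto(b,\,x-x_0\bmod R)
\]
is injective.
\end{lemm}
\begin{proof}
Let $m=m(Y)$, and let $f\colon B\times L\to S^m$ vanish on $Y$ and not on $Y+R$. For $y\in(B\times L)(U)$ and $r\in R(V)$, form $y+r\in(B\times L)(U\oplus V)$ and write
\[
f(y+r)=\sum_i f_i(y,r),\qquad f_i(y,r)\in S^{m-i}(U)\otimes S^i(V).
\]
Each $f_i$ is natural in $U$ and in $V$, and $f_0(y,r)=f(y)$ because $R(0)=0$. When $V=U$, the fold map $U\oplus U\to U$ sends this sum to the value of $f$ at the sum $y+r$ formed in $(B\times L)(U)$. So some $f_i$ does not vanish on $Y\times R$. Let $j\ge1$ be the least such index.

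We first show that $f_j(y_0,r)$ is additive in $r$ when $y_0\in Y(U)$. Let $r\in R(V)$ and $r'\in R(V')$, and consider
\[
f(y_0+r+r')\in H(U)\otimes H(V)\otimes H(V').
\]
Let $0<i<j$, and let $\lambda$ be a linear form on $S^i(V')$. Then $(1\otimes\lambda)f_i(-,r')$ is a natural map $B\times L\to S^{m-i}$. It vanishes on $Y$ by minimality of $j$, hence on $Y+R$ by minimality of $m$. In particular it vanishes at $y_0+r$. So $f(y_0+r+r')$ has no component of degree $i$ in $V'$. Its component of total degree $j$ in $V\oplus V'$ is therefore $f_j(y_0,r)+f_j(y_0,r')$. Taking $V'=V$ and folding, we get $f_j(y_0,r+r')=f_j(y_0,r)+f_j(y_0,r')$.

Choose a point $r_0$ of $R$ and a linear form $\lambda$ such that $h=(1\otimes\lambda)f_j(-,r_0)$ does not vanish on $Y$. It takes values in $S^{m-j}$. Let $y_0\in Y(U)$ satisfy $h(y_0)\neq0$. The kernel of $f_j(y_0,-)$ is a proper vector subfunctor of $R$, so it is zero.

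Two elements of $Y_{y_0}(V)$ with the same image have the form $y$ and $y+r$, with $r\in R(V)$. Both lie in $Y(U\oplus V)$, so $f(y+r)=0$ in $H(U\oplus V)$. This element is obtained from
\[
\sum_{i\ge j}f_i(y,r)\in H(U\oplus V)\otimes H(V)
\]
by folding the two copies of $V$. Its component of degree $j$ in $V$ is thus $f_j((\mathrm{pr}_U)_*y,r)=f_j(y_0,r)$. Hence $r=0$.
\end{proof}

We call a functor \emph{noetherian} if its subfunctors satisfy the descending chain condition. The induction in the next proof is that of \cite{Dr,BDR}.

\begin{prop}[Blatter--Draisma--Rupniewski \cite{BDR}]\label{prop:noeth}
Bounded functors are noetherian. In particular, each of them is a finite union of irreducible subfunctors.
\end{prop}
\begin{proof}
The property passes to subfunctors, quotients and finite unions. So it is enough to treat a reduced vector functor $L$, which we do by induction on its complexity. Suppose $L\neq0$, and let $R$ be a leading subfunctor. For $Y\subseteq L$, let $\bar Y$ be its image in $L/R$. Since $L/R$ is noetherian, we may prove that $Y$ is noetherian by a second induction, on the pair $(\bar Y,m(Y))$ in lexicographic order.

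If $Y$ is $R$-stable, every proper subfunctor of $Y$ has a smaller pair. So they are all noetherian, and so is $Y$.

Otherwise, take $h\colon L\to S^e$ as in Lemma~\ref{lemm:elim}, with $B$ a point, and let $Y'\subseteq Y$ be the subfunctor where $h$ vanishes. Either $\bar Y'\neq\bar Y$, or $Y'+R\supseteq Y$ and $m(Y')\le e<m(Y)$. So $Y'$ is noetherian. Let $y\in Y(V)$ satisfy $h(y)\neq0$. A monomial of degree $e$ involves at most $e$ variables, so there is $\varphi\colon V\to\F^e$ such that $y_0=\varphi_*y$ satisfies $h(y_0)\neq0$. A subfunctor $Z\subseteq Y$ contains $y$ if and only if it contains $(\varphi,\id)_*y\in Y_{y_0}(V)$. Thus $Z$ is determined by $Z\cap Y'$ and by the subfunctors $Z(\F^e\oplus-)\cap Y_{y_0}$, for the finitely many $y_0\in Y(\F^e)$ with $h(y_0)\neq0$. Each such $Y_{y_0}$ embeds in $L_{\F^e}/R$, which is noetherian by the first induction.
\end{proof}

\section{Parametrisation by words}

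In this section, we show that every irreducible bounded functor is a quotient of a free monoid functor.

\begin{defi}[The functors $J_r$]
Let $J_r(V)$ be the free monoid on the pointed set $V^r$. Its elements are the words in elements of $V^r$, where the letter $0$ may be inserted or deleted.
\end{defi}

Words of length $m$ form the representable functor $\Hom((\F^r)^m,-)$. A natural map $J_r\to X$ is therefore the same thing as a sequence $x_m\in X((\F^r)^m)$, $m\ge0$, such that each of the $m$ projections $(\F^r)^m\to(\F^r)^{m-1}$ which forget one factor sends $x_m$ to $x_{m-1}$.

The next lemma is the usual extraction of indiscernibles by Ramsey's theorem.

\begin{lemm}\label{lemm:ramsey}
Let $g\colon Y\to X$ be a surjective natural map between functors with values in finite sets. Every natural map $J_r\to X$ lifts to $Y$.
\end{lemm}
\begin{proof}
Let $(x_m)$ be the given sequence, and $A_m=g^{-1}(x_m)$. These sets are finite and non-empty. Each subset $S\subseteq[m]$ defines a restriction map $A_m\to A_{|S|}$, by projection to the factors in $S$. Let $A'_k\subseteq A_k$ consist of the elements whose restriction to $S\subseteq[k]$ depends only on $|S|$. An element of $A_m$ colours each subset of $[m]$ of size at most $k$ by its restriction to that subset. For $m$ large, Ramsey's theorem gives a homogeneous subset of size $k$, so $A'_k\neq\emptyset$. The $A'_k$ form an inverse system of non-empty finite sets, and any element of its limit is a lift.
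\end{proof}

\begin{theo}\label{theo:words}
For every irreducible bounded functor $X$, there is a surjective natural map $J_r\to X$ for some $r$. Every bounded functor is the union of the images of finitely many natural maps from a single $J_r$.
\end{theo}
\begin{proof}
Observe that the natural map $J_{r+r'}\to J_r\times J_{r'}$ is surjective: the word $(a_1,0)\cdots(a_m,0)(0,b_1)\cdots(0,b_k)$ maps to $(a_1\cdots a_m,\,b_1\cdots b_k)$. With Proposition~\ref{prop:noeth}, this reduces the second assertion to the first.

If a bounded functor maps onto an irreducible functor, then so does one of its irreducible subfunctors, by Proposition~\ref{prop:noeth}. We may thus assume that $X$ is an irreducible subfunctor of a reduced vector functor $L$. We argue by induction on the complexity of $L$. If $L=0$, then $X=J_0$. Otherwise, let $R$ be a leading subfunctor.

Suppose that $X$ is not $R$-stable. By Lemma~\ref{lemm:elim}, some shift $X_x$ embeds in $L_U/R$. By Lemma~\ref{lemm:irred}, $X_x$ maps onto $X$, and hence so does an irreducible subfunctor of $X_x$. The induction hypothesis applies to that subfunctor.

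Suppose that $X$ is $R$-stable. Its image $\bar X\subseteq L/R$ is irreducible, so there is a surjection $J_r\to\bar X$. By Lemma~\ref{lemm:ramsey}, it lifts to $a\colon J_r\to X$. Choose $r'$ and a non-zero $z\in R(\F^{r'})$, and define
\[
b\colon J_{r'}\to R,\qquad \varphi_1\cdots\varphi_k\longmapsto\sum_i(\varphi_i)_*z\qquad(\varphi_i\in\Hom(\F^{r'},V)).
\]
This is well defined because $R(0)=0$. Its image is a non-zero vector subfunctor, so $b$ is surjective. The fibres of $X\to\bar X$ are the orbits of $R$, so $(w,w')\mapsto a(w)+b(w')$ maps $J_r\times J_{r'}$ onto $X$. Hence $J_{r+r'}$ maps onto $X$.
\end{proof}

\section{Counting points}

In this section, we state the counting theorem and show that every natural map out of an affine functor has a simple structure near some point.

\begin{defi}[The spaces $\E_d$]
Let $\E_d$ be the set of functions $\N\to\QQ$ which agree, for all large $n$, with a finite sum $\sum_ic_ip^{P_i(n)}$, where the $c_i$ are rational and the $P_i$ are integer-valued polynomials of degree at most $d$. It is a $\QQ$-algebra, in which each $p^{P(n)}$ with $P$ of this kind is invertible. For a functor $X$ with values in finite sets, we denote by $\#X$ the function $n\mapsto|X(\F^n)|$.
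\end{defi}

\begin{theo}\label{theo:count}
If $X$ is bounded of degree at most $d$, then $\#X\in\E_d$.
\end{theo}

We prove this in Section~\ref{sec:proofcount}. The following example shows that the leading term need not come from the generic points.

\begin{ex}\label{ex:boundary}
For $\ell\in V$, the linear map $N_\ell\colon V\to S^q(V)$, $v\mapsto v^q-\ell^{q-1}v$, has kernel $\F\ell$. Let $X$ be the image of the natural map
\[
V\times V^{\otimes3}\to V\times S^q(V)^{\otimes3},\qquad(\ell,t)\mapsto(\ell,N_\ell^{\otimes3}(t)).
\]
A reduced vector functor is irreducible, since two points $x\in L(U)$ and $y\in L(V)$ are both images of $x+y\in L(U\oplus V)$. So $X$ is irreducible. We have
\[
\#X(n)=q^{n^3}+(q^n-1)\,q^{(n-1)^3}.
\]
As $n$ grows, almost all the points of $X$ lie in the proper subfunctor $\ell=0$.
\end{ex}

\begin{defi}[Torsors, towers, regular points]
A natural map $g\colon Y\to C$ is a \textbf{torsor} under a reduced vector functor $R$ if $R$ acts naturally and freely on $Y$, and $g$ identifies $C$ with the functor of orbits. A \textbf{tower} with \textbf{layers} $R_1,\dots,R_k$ is a composite of torsors under $R_1,\dots,R_k$. An isomorphism is a tower with no layers.

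Let $f\colon Y\to B$ be a natural map. A point $y$ of $Y$ is \textbf{regular} for $f$ if the induced map from $Y_y$ onto its image $f(Y_y)\subseteq B_{f(y)}$ is a tower.
\end{defi}

\begin{lemm}\label{lemm:shifttower}
Let $g\colon Y\to C$ be a tower with layers $R_i$, and let $y\in Y(U)$. Then $Y_y\to C_{g(y)}$ is a tower with layers $(R_i)_U$.
\end{lemm}
\begin{proof}
It is enough to treat a torsor under $R$. Let $c\in C_{g(y)}(V)$. Its preimage in $Y(U\oplus V)$ is a free orbit of $R(U\oplus V)$, and it projects to the free orbit $y+R(U)$. As $R(U\oplus V)\to R(U)$ is surjective, the elements which project to $y$ form a free orbit of $R_U(V)$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $Y$ be a non-empty affine functor of degree at most $d$, let $B$ be bounded, and let $f\colon Y\to B$ be natural. Then $Y$ has a regular point, whose tower has layers of degree at most $d$.
\end{prop}
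\begin{proof}
We may replace $Y$ by its shift at a point of $Y(0)$, and then by the graph of $f$. So it suffices to treat a non-empty $Y\subseteq B\times L$, where $L$ is reduced of degree at most $d$ and $f$ is the projection. We argue by induction on the complexity of $L$, for all $B$ at once. If $L=0$, then $f$ is injective and every point is regular. Otherwise, let $R$ be a leading subfunctor.

If $Y$ is $R$-stable, it is a torsor under $R$ over its image $\bar Y\subseteq B\times L/R$. By induction, $\bar Y$ has a regular point. By Lemma~\ref{lemm:shifttower}, any preimage of this point in $Y$ is regular.

If $Y$ is not $R$-stable, Lemma~\ref{lemm:elim} embeds some shift $Y_{y_0}$ in $B_{b_0}\times L_U/R$, compatibly with the maps to $B_{b_0}$. By induction, $Y_{y_0}\to B_{b_0}$ has a regular point $y$. Since $(Y_{y_0})_y=Y_y$, this point is regular for~$f$.

All the vector functors in this argument have degree at most $d$.
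\end{proof}

\section{Proof of Theorem \ref{theo:count}}\label{sec:proofcount}

The fibres of a natural map may contain points which are not regular, even over generic points of the target. We avoid this by working with minimal covers, for which we have the following:

\begin{prop}\label{prop:fibres}
Let $Y$ be a non-empty affine functor of degree at most $d$, and let $f\colon Y\to X$ be a surjective natural map. Suppose that no proper subfunctor of $Y$ maps onto $X$. Then there are a proper subfunctor $X'\subset X$, a rational number $c>0$ and an integer-valued polynomial $P$ of degree at most $d$ such that, for all large $n$, every element of $X(\F^n)\setminus X'(\F^n)$ has exactly $c\,p^{P(n)}$ preimages.
\end{prop}
\begin{proof}
Let $y_0\in Y(U_0)$ be a regular point given by Proposition~\ref{prop:regular}, with layers $R_1,\dots,R_k$. By (P1), there is an integer-valued polynomial $P$ of degree at most $d$ such that
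\[
P(\dim U_0+\dim W)=\sum_i\dim_{\F_p}R_i(W)\qquad\text{for all }W\in\V.
\]
Suppose that $y\in Y(U)$ is sent to $y_0$ by a surjective linear map. We may then write $U=U_0\oplus U'$ with $y\in Y_{y_0}(U')$. By Lemma~\ref{lemm:shifttower}, the map from $Y_y$ onto $f(Y_y)$ is a tower with layers $(R_i)_{U'}$. So, for every $V$,
\begin{equation}\tag{$*$}\label{eq:fibre}
\text{each fibre of }Y_y(V)\to f(Y_y)(V)\text{ has }p^{P(\dim U+\dim V)-P(\dim U)}\text{ elements.}
\end{equation}

The subfunctor $Z(y_0)\subset Y$ is proper. By minimality, there is a point $x_0\in X(U)$ outside $f(Z(y_0))$. It stays outside after we push it along an injective linear map, since such a map has a retraction. So we may assume that $u=\dim U$ is large enough for Lemma~\ref{lemm:sep}~2) to apply to $y_0$. Let $y_1,\dots,y_s\in Y(U)$ be all the preimages of $x_0$. None of them lies in $Z(y_0)$, so each of them satisfies \eqref{eq:fibre}.

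For a point $x$ of $X_{x_0}$, let $\nu(x)$ be the number of indices $i\in[s]$ such that $x$ lies in the subfunctor $f(Y_{y_i})\subseteq X_{x_0}$. Every preimage of $x\in X_{x_0}(V)$ projects to exactly one of the $y_i$. Hence
\[
|f^{-1}(x)|=\nu(x)\,p^{P(u+\dim V)-P(u)},
\]
and $\nu(x)\ge1$ because $f$ is surjective. Choose a point $x_1\in X_{x_0}(U_1)$ at which $\nu$ is minimal. If $x\in X_{x_1}(V)\subseteq X_{x_0}(U_1\oplus V)$, then every subfunctor of $X_{x_0}$ which contains $x$ contains $x_1$. So $\nu(x)\le\nu(x_1)$, and therefore $\nu(x)=\nu(x_1)$.

Regard $x_1$ as a point of $X$, and set $X'=Z(x_1)\subset X$ and $c=\nu(x_1)p^{-P(u)}$. For $n$ large, Lemma~\ref{lemm:sep}~2) shows that every $x\in X(\F^n)\setminus X'(\F^n)$ is sent to $x_1$ by a surjective linear map. So some isomorphism $\F^n\cong U\oplus U_1\oplus V$ carries $x$ into $X_{x_1}(V)$, and $x$ has $c\,p^{P(n)}$ preimages.
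\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
We first record a consequence of Proposition~\ref{prop:fibres}. Suppose that an affine functor $\tilde Y$ of degree at most $d$ maps onto a non-empty $X$. Suppose also that $\#Z\in\E_d$ whenever $Z$ is a subfunctor of $\tilde Y$ or a proper subfunctor of $X$. We claim that $\#X\in\E_d$. Indeed, by Proposition~\ref{prop:noeth}, there is a minimal subfunctor $Y\subseteq\tilde Y$ on which the map $f$ to $X$ is still surjective. Proposition~\ref{prop:fibres} then gives, for large $n$,
\[
\#X(n)=\#X'(n)+c^{-1}p^{-P(n)}\big(\#Y(n)-\#(Y\cap f^{-1}(X'))(n)\big),
\]
and the right-hand side lies in $\E_d$.

We now prove the theorem for all the subfunctors of a reduced vector functor $L$ of degree at most $d$, by induction on its complexity. The case $L=0$ is clear. Otherwise, let $R$ be a leading subfunctor. If there is a counterexample $X\subseteq L$, we may choose it minimal, by Proposition~\ref{prop:noeth}. It is then irreducible, because $\#(X_1\cup X_2)=\#X_1+\#X_2-\#(X_1\cap X_2)$. If $X$ is $R$-stable, then $\#X=\#R\cdot\#\bar X$ with $\bar X\subseteq L/R$, and this lies in $\E_d$ by (P1) and induction. If $X$ is not $R$-stable, Lemmas~\ref{lemm:elim} and~\ref{lemm:irred} give a shift $\tilde Y=X_x$ which embeds in $L_U/R$ and maps onto $X$. By induction and by minimality of $X$, the claim applies. In both cases we reach a contradiction.

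Taking finite disjoint unions, we obtain the theorem for affine functors. Finally, suppose that it fails for a bounded functor of degree at most $d$. Then it fails for a minimal subfunctor $X$ of that functor. This $X$ is the image of an affine functor of degree at most $d$, and the claim gives a contradiction.
\end{proof}

\part{Unstable algebras}

We now transfer the preceding results to unstable algebras, and then to spaces.

\section{Unstable algebras, quasi-symmetric functions}

In this section, we recall how an unstable algebra is recovered from a set-valued functor, and we describe the algebra attached to $J_r$.

Our conventions are those of \cite{K1,K3,Ik}. The operation $P^i\in\A(q)$ has degree $(q-1)i$. An \textbf{unstable algebra} is a commutative unital $\N$-graded $\F$-algebra with an action of $\A(q)$ satisfying the Cartan formula, such that $P^ia=0$ for $i>|a|$ and $P^{|a|}a=a^q$. These form a category $\K$. The algebra $H(V)$ is unstable, with $V$ in degree one.

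\begin{defi}[The functors $\Spec$ and $\kappa$]
For $K\in\K$, let $\Spec K$ be the functor $V\mapsto\Hom_\K(K,H(V))$. For a functor $X$ from $\V$ to sets, let
\[
\kappa(X)=\bigoplus_m\Nat(X,S^m).
\]
It is an unstable algebra under the pointwise operations. Evaluation defines a morphism $K\to\kappa(\Spec K)$.
\end{defi}

If $K$ is generated by elements of degrees $m_1,\dots,m_s\le d$, then $\Spec K$ is a subfunctor of $S^{m_1}\times\dots\times S^{m_s}$. So it is affine of degree at most $d$.

Recall that a morphism is an \textbf{$F$-isomorphism} if its kernel consists of nilpotent elements and every element of its target has a $q^k$-th power in its image, for some $k$.

\begin{theo}[Henn--Lannes--Schwartz \cite{HLS}, Kuhn \cite{K1,K3}]\label{theo:HLS}
For a finitely generated unstable algebra $K$, the morphism $K\to\kappa(\Spec K)$ is an $F$-isomorphism.
\end{theo}

In the language of these references, the degree zero part of Lannes' functor applied to $K$ is a commutative algebra satisfying $a^q=a$, and is therefore the algebra of functions on $\Spec K$. The above morphism is then the localisation of $K$ away from nilpotent unstable modules. The case $q=p$ is in \cite{HLS}, and the theory for general $q$ is in \cite{K1,K3}.

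\begin{defi}[Quasi-symmetric functions]\label{def:Q}
We set $Q_r=\kappa(J_r)$. We denote by $Q_r[m]$ the unstable subalgebra generated by the elements of degree at most $m$.
\end{defi}

Explicitly, $Q_r$ is the graded inverse limit of the polynomial algebras $H(\F^r)^{\otimes n}$ along all the maps which apply the augmentation to one factor. It has a basis consisting of the series
\[
[\mu_1|\cdots|\mu_k]=\sum_{i_1<\dots<i_k}\mu_1(\mathbf x_{i_1})\cdots\mu_k(\mathbf x_{i_k}),
\]
where each $\mathbf x_i$ is a set of $r$ variables of degree one and the $\mu_j$ are non-constant monomials. In particular, it is finite dimensional in each degree. For $q=2$, this limit is the cohomology of the James construction \cite{Ja} on $B(\Z/2)^r$, so that $Q_r\cong H^*(\Omega\Sigma B(\Z/2)^r;\F_2)$. This topological view of quasi-symmetric functions is developed in \cite{BR}.

\begin{lemm}\label{lemm:Q}
The algebra $Q_r$ is an integral domain. Each $Q_r[m]$ is a finitely generated unstable Hopf algebra, and its underlying algebra is polynomial.
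\end{lemm}
\begin{proof}
Two non-zero elements of $Q_r$ have non-zero images in $H(\F^r)^{\otimes n}$ for $n$ large, so their product is non-zero. The identifications $H(\F^r)^{\otimes(n+n')}=H(\F^r)^{\otimes n}\otimes H(\F^r)^{\otimes n'}$ induce a morphism of unstable algebras $Q_r\to Q_r\otimes Q_r$, given by
\[
[\mu_1|\cdots|\mu_k]\longmapsto\sum_{i=0}^k[\mu_1|\cdots|\mu_i]\otimes[\mu_{i+1}|\cdots|\mu_k].
\]
This makes $Q_r$ a connected Hopf algebra. The coproduct sends the generators of $Q_r[m]$ into $Q_r[m]\otimes Q_r[m]$, so $Q_r[m]$ is a Hopf subalgebra. By Borel's theorem \cite[Theorem 7.11]{MM}, applied after doubling degrees, it is a tensor product of algebras on one generator. Being a domain, it is polynomial.
\end{proof}

\section{Finitely generated unstable algebras}

We can now prove our two main results.

\begin{theo}\label{theo:embed}
Let $K$ be a finitely generated unstable algebra.
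\begin{enumerate}[1)]
\item There are integers $r,t$ and a morphism $K\to(Q_r)^t$ whose kernel is the nilradical of $K$. In particular, $K$ is an integral domain if and only if it embeds in some $Q_r$.
\item There are finite products $H,H'$ of algebras $Q_r[m]$, two morphisms $H\rightrightarrows H'$, and an $F$-isomorphism from $K$ to their equaliser.
\end{enumerate}
\end{theo}
\begin{proof}
1) By Theorem~\ref{theo:words}, $\Spec K$ is the union of the images of $t$ natural maps from some $J_r$. So $\kappa(\Spec K)$ embeds in $(Q_r)^t$. By Theorem~\ref{theo:HLS}, the kernel of $K\to(Q_r)^t$ consists of nilpotent elements. It contains all of them, since $Q_r$ is a domain. If $K$ is a domain, then the kernels of the $t$ components have zero product, so one of them is zero. The converse follows from Lemma~\ref{lemm:Q}.

2) As $K$ is finitely generated, the morphism of 1) takes values in $H=Q_r[m]^t$ for some $m$. Each of the $t$ maps $J_r\to\Spec K$ factors through $\Spec H$, so $\Spec H\to\Spec K$ is surjective. The pushout $H\otimes_KH$ is a finitely generated unstable algebra. Applying 1) again, we get a morphism $H\otimes_KH\to H'$ whose kernel is the nilradical, with $H'$ of the required form. Let $E$ be the equaliser of the two resulting morphisms $H\to H'$. The kernel of $K\to E$ consists of nilpotent elements.

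Let $a\in E$ be homogeneous. Then $a\otimes1-1\otimes a$ is nilpotent in $H\otimes_KH$, so $a$ takes the same value at any two points of $\Spec H$ with the same image in $\Spec K$. It therefore defines an element of $\kappa(\Spec K)$. By Theorem~\ref{theo:HLS}, some $q^k$-th power of this element comes from an element $b\in K$. The difference between $a^{q^k}$ and the image of $b$ in $H$ vanishes on $\Spec H$. So it is nilpotent, and hence zero.
\end{proof}

\begin{theo}\label{theo:hilbert}
If $K$ is generated by finitely many elements of degree at most $d$, then the function $n\mapsto|\Hom_\K(K,H(\F^n))|$ belongs to $\E_d$.
\end{theo}
\begin{proof}
Apply Theorem~\ref{theo:count} to $\Spec K$.
\end{proof}

\section{Subalgebras of free unstable algebras}

In this section, $q=2$. We show that free unstable algebras cannot replace the algebras $Q_r$ in Theorem~\ref{theo:embed}. The obstruction is the fourth elementary symmetric function, which also gives the counterexample of \cite{GT,LMS} to the inverse conjecture for the Gowers norms in its original form. The Ramsey argument at the end of the proof is due to Alon and Beigel \cite{AB}.

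For an unstable module $M$, let $\UU(M)$ be the free unstable algebra on $M$. It is the quotient of the symmetric algebra on $M$ by the relations $x^2=P^{|x|}x$, and the square-free monomials in a basis of $M$ form a basis of $\UU(M)$. We identify $H^*(BO;\F_2)$ with the symmetric functions in $Q_1$, the class $w_i$ being the $i$-th elementary symmetric function.

\begin{prop}\label{prop:notfree}
Let $K\subseteq H^*(BO;\F_2)$ be the unstable subalgebra generated by $w_1,w_2,w_4$. There is no injective morphism $K\to\UU(M)$, for any unstable module $M$.
\end{prop}
\begin{proof}
Suppose there is one. The functor $\UU$ preserves injections and filtered unions, so we may assume that $M$ is finitely generated. Then $L=\Spec\UU(M)$ sends $V$ to the space of module maps $M\to H(V)$, and it is a vector functor. Set $X=\Spec K$.

By Lemma~\ref{lemm:sep}~1) and Theorem~\ref{theo:HLS}, every proper subfunctor of $X$ is killed by a non-zero element of $K$. Now $K$ embeds in $\kappa(J_1)$. It also embeds in $\kappa(L)$, by Theorem~\ref{theo:HLS}, since it has no nilpotents. So the natural maps $J_1\to X$ and $s\colon L\to X$ are surjective.

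By Lucas' theorem, the values of $w_1,w_2,w_4$ on a word in $J_1(\F_2)$ are the three lowest binary digits of its number of non-zero letters. This identifies $X(\F_2)$ with $\Z/8$. If $x\in X(V)$ is the image of a word $v_1\cdots v_m$, and $u$ is a linear form on $V$, then
\[
u_*x=\sum_i|u(v_i)|\in\Z/8,\qquad\text{where }|0|=0,\ |1|=1.
\]
A first finite difference of $u\mapsto|u(v)|$ is $0$ or $(-1)^{u(v)}$, and each further difference multiplies it by $0$ or $-2$. So all fourth differences of $u\mapsto u_*x$ vanish.

Let $G=L(\F_2)$, and let $\Gamma\colon G\to\Z/8$ be given by $s$. Decompose $y\in L(\F_2^n)$ as $\sum_Sy_S$ according to (P1), and let $g_S\in G$ be the image of $y_S$ under the sum of the coordinates. For a linear form $u=(u_1,\dots,u_n)$, we have
\[
u_*y=\sum_{S\subseteq[n]}\Big(\prod_{i\in S}u_i\Big)g_S.
\]
Let $G_4\subseteq G$ be the image of $\mathrm{cr}_4L(\F_2,\F_2,\F_2,\F_2)$ under the sum of the coordinates. By merging coordinates, we see that $g_S\in G_4$ whenever $|S|\ge4$.

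Let $g'\in G$ and $g\in G_4$. Adding $g'$ to a preimage of $g$ in the fourth cross effect, we get $y\in L(\F_2\oplus\F_2^4)$ such that $u_*y=g'+u_1u_2u_3u_4\,g$ for $u=(1,u_1,\dots,u_4)$. The fourth difference of $u\mapsto\Gamma(u_*y)=u_*s(y)$ in the last four coordinates is $\Gamma(g'+g)-\Gamma(g')$, and it vanishes. So $\Gamma$ factors through $G/G_4$.

Finally, let $n$ be large, and choose $y\in L(\F_2^n)$ such that $s(y)$ is the image of the word formed by the $n$ basis vectors. For all $u$, we then have
\[
\Gamma\Big(\sum_{|S|\le3}\Big(\prod_{i\in S}u_i\Big)g_S\Big)=\sum_i|u_i|.
\]
As $G$ is finite, Ramsey's theorem gives a subset $T\subseteq[n]$ of size $4$ such that $g_S$ depends only on $|S|$ for $S\subseteq T$. Take for $u$ the characteristic function of $T$. Since $\binom41$, $\binom42$ and $\binom43$ are even, the argument of $\Gamma$ is $g_\emptyset$, as it is for $u=0$. So $4=0$ in $\Z/8$, which is absurd.
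\end{proof}

\section{Applications}\label{sec:app}

In this section, we draw consequences for invariant ideals, for twisted unstable algebras, for $\pi$-finite spaces and for tensors. The first one is a counterpart of Serre's description \cite{Se65} of the invariant prime ideals of $H(V)$. Ideals are assumed homogeneous.

\begin{coro}
Let $K$ be a finitely generated unstable algebra. Its $\A(q)$-invariant prime ideals are exactly the kernels of the morphisms $K\to Q_r$, $r\in\N$, and every invariant radical ideal is a finite intersection of them. In particular, the invariant prime ideals of $H^*(K(\Z/2,n);\F_2)$ are exactly the kernels of the morphisms induced by the maps $\Omega\Sigma B(\Z/2)^r\to K(\Z/2,n)$.
\end{coro}
\begin{proof}
Apply Theorem~\ref{theo:embed} to the quotients of $K$. For the last assertion, $H^*(K(\Z/2,n);\F_2)$ is free on one class of degree $n$ \cite{Se53}, so every morphism from it to the cohomology of a CW-complex is induced by a map.
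\end{proof}

The embedding theorem also covers the unstable algebras over the operads $\uCom\circ Q_s\mathrm D$ of \cite{Ik}. Such an algebra is a commutative algebra $K$ in unstable modules, with an automorphism $\theta$ such that $\theta^s=\id$ and $P^{|a|}a=\theta(a)^q$.

\begin{coro}
If such a twisted algebra $K$ is finitely generated, there is an $\A(q)$-linear algebra morphism $K\to(Q_r\otimes\F_{q^s})^t$, for some $r$ and $t$, whose kernel is the nilradical.
\end{coro}
\begin{proof}
We untwist by extending scalars, as in \cite{CS}. Let $\sigma(a\otimes\lambda)=\theta(a)\otimes\lambda^{1/q}$ on $K\otimes\F_{q^s}$. Then $P^{|z|}z=\sigma(z)^q$ for all homogeneous $z$, so the fixed algebra $K'$ of $\sigma$ is an ordinary unstable algebra. By Galois descent, $K'\otimes\F_{q^s}=K\otimes\F_{q^s}$, and $K'$ is finitely generated. Apply Theorem~\ref{theo:embed} to $K'$ and extend scalars.
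\end{proof}

A connected space is \emph{$\pi$-finite} if its homotopy groups are finite and almost all zero. Below, we take $q=p$, and $[-,-]$ denotes free homotopy classes.

\begin{theo}\label{theo:pifinite}
Let $T$ be a connected $\pi$-finite space.
\begin{enumerate}[1)]
\item The function $n\mapsto|[B(\Z/p)^n,T]|$ belongs to $\E_d$ for some $d$.
\item There are an integer $r$ and finitely many maps $g_i\colon\Omega\Sigma B(\Z/p)^r\to T$ such that, for all $n$, every map $B(\Z/p)^n\to T$ factors up to homotopy through one of the $g_i$. Every class of $H^*(T;\F_p)$ killed by all the $g_i^*$ is nilpotent.
\end{enumerate}
\end{theo}
\begin{proof}
Suppose first that the homotopy groups of $T$ are $p$-groups. Then $T$ is nilpotent, so it is the top of a finite tower of principal fibrations $T_i\to T_{i-1}$ with fibres $K(\F_p,m_i)$ and $T_0$ a point. We use the standard simplicial models for these fibrations \cite{Ma}. For $W\in\V$, a simplicial map from the nerve $BW$ to $T_i$ is then a sequence of normalised cochains $c_j\colon W^{m_j}\to\F_p$, $j\le i$, such that
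\[
\delta c_j=k_j(c_1,\dots,c_{j-1}).
\]
Here $k_j$ is given by the $k$-invariant. Its value on a simplex is a fixed function of the values of $c_1,\dots,c_{j-1}$ on the faces of that simplex. We say that the map has degree at most $D$ if all the $c_j$ are polynomial functions of degree at most $D$.

We claim that there is $D_i$, independent of $W$, such that every map $BW\to T_i$ is homotopic to one of degree at most $D_i$. By induction and homotopy lifting, we may assume that $c_1,\dots,c_{i-1}$ have degree at most $D_{i-1}$. Then $\delta c_i$ has degree at most some $D'$ independent of $W$. For $V\in\V$ with dual $W$, set
\[
N(V)=\{\text{normalised $m_i$-cochains $c$ on $BW$ with }\deg\delta c\le D'\}/\text{coboundaries}.
\]
The functor $N$ contains $H^{m_i}(BW;\F_p)$, and $\delta$ embeds the quotient in the functor of cochains of degree at most $D'$. Both are vector functors, so $N$ has finite length. Now $N$ is the increasing union, over $D$, of the subfunctors of classes which have a representative of degree at most $D$. So it equals one of them. Changing $c_i$ by a coboundary does not change the homotopy class, and the claim follows.

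For $D$ large, let $Y(V)$ be the set of simplicial maps $BV^\vee\to T$ of degree at most $D$. This is an affine functor which maps onto $V\mapsto[BV^\vee,T]$. So the latter is bounded, and 1) follows from Theorem~\ref{theo:count}.

By Theorem~\ref{theo:words}, $Y$ is covered by finitely many natural maps $J_r\to Y$. Let $E=(\Z/p)^r$. Each of these natural maps is a sequence of simplicial maps $(BE)^m\to T$, strictly compatible with the insertion of base points. It therefore defines a map $g_i$ from the James construction on $BE$, which is equivalent to $\Omega\Sigma BE$ \cite{Ja}. Every point of $Y(V)$ is the composite of a map $BV^\vee\to(BE)^m$ with a term of one of these sequences, so it factors through some $g_i$. A class killed by all the $g_i^*$ is thus killed by all maps $BW\to T$. By Lannes' theorem \cite{La}, these maps induce all the morphisms of unstable algebras $H^*(T;\F_p)\to H^*(BW;\F_p)$. By \cite{HLS}, a class killed by all such morphisms is nilpotent. This proves 2).

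In general, let $T'\to T$ be the covering associated with a Sylow $p$-subgroup $\pi$ of $\pi_1T$. Every map $BW\to T$ lifts to $T'$, and $H^*(T;\F_p)\to H^*(T';\F_p)$ is injective. Let $T'\to T''$ be the fibrewise localisation at $p$ over $B\pi$ \cite{BK}. The homotopy groups of $T''$ are $p$-groups. The homotopy fibre of $T'\to T''$ is simply connected, with finite homotopy groups of order prime to $p$, so this map is a mod $p$ cohomology isomorphism. Let $Z$ be $BW$ or $\Omega\Sigma BE$. Its homotopy groups are finite $p$-groups, so its cohomology with finite local coefficients of order prime to $p$ vanishes in positive degrees. By obstruction theory, $[Z,T']\to[Z,T'']$ is bijective. Hence $V\mapsto[BV^\vee,T]$ is a quotient of $V\mapsto[BV^\vee,T'']$ and is bounded, which gives 1). Lifting the maps $g_i$ for $T''$ to $T'$ and projecting them to $T$ gives 2).
\end{proof}

We end with tensors. A property of $d$-way tensors over $\F$ is \emph{stable under restriction} if, whenever $t$ has it, so does $(\varphi_1\otimes\dots\otimes\varphi_d)(t)$ for all linear maps $\varphi_1,\dots,\varphi_d$. Examples are given by upper bounds on the rank, the slice rank, the partition rank or the subrank.

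\begin{coro}
For every property stable under restriction, the number of tensors in $(\F^n)^{\otimes d}$ which have it is, as a function of $n$, an element of $\E_d$.
\end{coro}
\begin{proof}
These tensors form a subfunctor of $V\mapsto V^{\otimes d}$, to which Theorem~\ref{theo:count} applies.
\end{proof}

\end{document}
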